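\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{ch}{Chernoff Bound}
\newtheorem*{sh}{Shearer's Inequality}
\newtheorem*{co}{Concentration of Measure}
\newtheorem*{cr}{Cram\'er's Bound}
\newcommand{\RT}{\textup{\textbf{RT}}}
\newcommand{\f}{\textup{\textbf{f}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[The exponent of the Ramsey-Tur\'an number]{On the exponent of the Ramsey-Tur\'an number with small $s$-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\RT_s(n,K_t,f)$ be the largest size of a $K_t$-free graph on $n$ vertices in which any $f$ vertices span a $K_s$. Fix $1/2<\delta<1$ and put $\eta=1-\delta$. Bennett and Dudek showed that, for large $s$, the number $\RT_s(n,K_{s+r},n^\delta)$ lies between $n^{2-\eta/r-\eps}$ and $n^{2-\eta^2/r}$. They conjectured that its order is $n^{1+\delta}$ when $r=1$, and asked whether the lower bound is nearly optimal when $r\ge2$. We prove the conjecture for all $s\ge2$. We answer the question in the negative for every $r\ge2$ and every such $\delta$. We also prove the lower bound $n^{2-C\eta^2\log(r/\eta)/r}$ for all $s\ge r\ge2$, with $C$ an absolute constant. This determines the gap between the exponent and $2$ up to a factor $O(\log(r/\eta))$.
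\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, let $\alpha_s(G)$ be the largest size of a vertex set spanning no $K_s$. This is the \emph{$s$-independence number} of $G$. The \emph{Ramsey-Tur\'an number} $\RT_s(n,H,f)$ is the largest number of edges of an $H$-free graph $G$ on $n$ vertices with $\alpha_s(G)<f$, and is $0$ if there is no such graph.

Which values of $f$ are possible is governed by the \emph{Erd\H{o}s-Rogers number} $\f_{s,t}(n)$, the least value of $\alpha_s$ on $K_t$-free graphs of order $n$~\cite{ER}. After a long series of papers, Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} recently proved that $\f_{s,s+1}(n)=\Theta(\sqrt{n\log n})$ for all $s\ge2$. We work above this threshold, with $f=n^\delta$ for a fixed $1/2<\delta<1$, and we always write
\[
\eta=1-\delta.
\]

The classical theory concerns $f$ close to $n$. Szemer\'edi~\cite{Sz} and Bollob\'as and Erd\H{o}s~\cite{BE} showed that $\RT_2(n,K_4,o(n))=(1/8+o(1))n^2$. Balogh and Lenz~\cite{BL} showed that $\RT_s(n,K_{s+2},o(n))$ is quadratic for every $s$. Using dependent random choice, Sudakov~\cite{Su} proved that $\RT_2(n,K_4,ne^{-g})=o(n^2)$ if $g\gg\sqrt{\log n}$. Fox, Loh and Zhao~\cite{FLZ} proved that it remains quadratic if $g\ll\sqrt{\log n/\log\log n}$.

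For $f=n^\delta$ and general $s$, the best bounds we know of are due to Bennett and Dudek~\cite{BD}. They imply
\begin{equation}\label{eq:BD}
\Omega\big(n^{2-\eta/r-\eps}\big)=\RT_s(n,K_{s+r},n^\delta)<n^{2-\eta^2/r}.
\end{equation}
Here the lower bound holds for any $\eps>0$ once $s$ is large in terms of $r,\delta,\eps$. The upper bound holds for all $s\ge r$ and is a slightly weakened form of \cite[Theorem 5.3]{BD}. For $r=1$ they conjectured that the order is exactly $n^{1+\delta}$, and verified this for five values of $\delta$. For $r\ge2$ they singled out the problem of deciding whether their lower bound is nearly optimal, and expected the upper bound to be improvable.

In this paper we improve the lower bound in \eqref{eq:BD} for every $r$ and every $1/2<\delta<1$. For $r=1$ we confirm the conjecture (Theorem~\ref{thm:one}): for all $s\ge2$,
\[
\RT_s(n,K_{s+1},n^\delta)=\Theta(n^{1+\delta}).
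\]
For $r\ge2$ we show that the lower bound is not optimal anywhere in this range (Theorem~\ref{thm:all}). There is $c=c(r,\delta)>0$ such that for all sufficiently large $s$,
\[
\RT_s(n,K_{s+r},n^\delta)=\Omega\big(n^{2-\eta/r+c}\big).
\]
The gain $c$ is independent of $s$, as it must be for a comparison with \eqref{eq:BD}. Moreover, as $\delta$ approaches $1$ it is the upper bound that is close to the truth (Theorem~\ref{thm:near}). There is an absolute constant $C$ such that for all $s\ge r\ge2$ and large $n$,
\[
n^{2-C\eta^2\log(r/\eta)/r}\le\RT_s(n,K_{s+r},n^\delta)<n^{2-\eta^2/r}.
\]
We have not been able to remove the logarithm, so the exact exponent for $r\ge2$ remains open.

Each of our graphs has two halves. Inside a half we place random complete $s$-partite graphs on the edges of a hypergraph, an idea of Dudek and R\"odl~\cite{DR} that also underlies~\cite{BD}. The hypergraph is the Behrend-type one of Erd\H{o}s, Frankl and R\"odl~\cite{Be,EFR}, which Mubayi and Verstra\"ete~\cite{MV} applied to Erd\H{o}s-Rogers problems.

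The exponent $\eta/r$ has a simple explanation. An $r$-clique in a $K_{s+r}$-free graph has fewer than $n^\delta$ common neighbors, and if neighborhoods of density $p$ behave independently, this forces $p^r\le n^{-\eta}$. To do better we make the neighborhoods of the vertices of each $r$-clique negatively correlated. The source of this correlation is the nearly antipodal pairs of Bollob\'as and Erd\H{o}s. For $s=r=2$, Theorem~\ref{thm:near} is essentially their construction, analyzed in the spirit of~\cite{FLZ}. Balogh and Lenz obtained larger cliques from products of spheres, with a density that decays rapidly in $s$. Our main task is to obtain exponents that do not depend on $s$.

Section~\ref{sec:prelim} lists our tools and Section~\ref{sec:one} treats $r=1$. Section~\ref{sec:temp} describes a general way to build one half of the graph. We apply it to $\delta$ close to $1$ in Section~\ref{sec:near}, and to arbitrary $\delta$ in Section~\ref{sec:all}.

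\section{Preliminaries}\label{sec:prelim}

We write $\mu$ for the uniform probability measure on the space under discussion. For $S\subseteq\Sigma^k$ and $I\subseteq[k]$, let $S_I\subseteq\Sigma^I$ be the projection of $S$. The following facts are standard (see \cite{AS,DZ,Le}).

\begin{ch}
If $X$ is binomial and $\E X\le t$, then $\Pr(X\ge2t)\le e^{-t/3}$. If $\E X\ge2t$, then $\Pr(X\le t)\le e^{-t/4}$.
\end{ch}

\begin{sh}
Let $\Sigma$ be finite and $\emptyset\ne S\subseteq\Sigma^k$. If a random set $I\subseteq[k]$ contains each coordinate with probability $\theta$, then $\E\log(1/\mu(S_I))\le\theta\log(1/\mu(S))$.
\end{sh}

\begin{co}
If measurable sets $S,S'\subseteq[-1,1]^k$ are at Euclidean distance $t$, then $\mu(S)\mu(S')\le e^{-t^2/4}$. If $S,S'\subseteq\{\pm1\}^d$ are at Hamming distance $t$, then $\mu(S)\mu(S')\le e^{-t^2/d}$.
\end{co}

The first of these is the Gaussian inequality, transferred to the cube by a contraction.

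\begin{cr}
Let $\xi_1,\xi_2,\dots$ be independent with a finitely supported law $\nu$. If a law $\nu'$ has mean greater than $\tau$ and relative entropy $E$ with respect to $\nu$, then $\Pr(\xi_1+\dots+\xi_b\ge\tau b)\ge e^{-(E+o(1))b}$ as $b\to\infty$.
\end{cr}

Logarithms and the entropy $H(\cdot)$ are to base $e$ unless a base is shown. We always assume that $n$ is large in terms of all fixed parameters, and \emph{w.h.p.} means with probability tending to $1$ as $n\to\infty$.

\begin{observation}\label{obs}
Let $V(G)$ be the disjoint union of $A$ and $B$, where $n\le|A|=|B|\le2n$ and $\alpha_s(G[A]),\alpha_s(G[B])<n^\delta/2$. If $G$ is $K_{s+r}$-free, then $\RT_s(n,K_{s+r},n^\delta)\ge e(G)/20$.
\end{observation}

Indeed, $\alpha_s(G)<n^\delta$, and a random set of $n$ vertices spans at least $e(G)/20$ edges on average. Our halves $G[A]$ and $G[B]$ will always be $K_{s+1}$-free. Hence any $K_{s+r}$ has at least $r$ vertices in each half.

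\section{The order of $\RT_s(n,K_{s+1},n^\delta)$}\label{sec:one}

\subsection{The hypergraph $\mathcal H$}

We refer to hyperedges as \emph{lines}. The next lemma is a form of the construction in \cite{EFR,MV}, and we include the proof.

\begin{lemma}\label{lem:H}
For every $0<\xi<1/2$ there is $\xi'>0$ with the following property. For all positive integers $h\le n^\xi$ and $D\le n^{\xi'}$ there is an $h$-uniform $D$-regular hypergraph $\mathcal H$ on $N$ vertices, $n\le N\le2n$, such that:
\begin{enumerate}[label=\textup{(H\alph*)}]
\item\label{Ha} two vertices lie on at most one line;
\item\label{Hb} every set of pairwise collinear vertices lies on a line;
\item\label{Hc} the vertices split into $h$ classes of size $N/h$, and every line meets every class once.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $d\ge3$ and $\xi'>0$ with $\xi(2+\frac2{d-2})+\xi'd<1$. Put $m=\lceil(dh)^{1/(d-2)}\rceil$ and $P=2mD$. The squared norm takes at most $dm^2$ values on $[m]^d$, so some set $U\subseteq[m]^d$ of $h$ points lies on a sphere. Take the vertex set $\mathbb Z_P^d\times U$ and the lines
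\[
\{(w-iv,v):v\in U\},\qquad i\in[D],\quad w\in\mathbb Z_P^d.
\]
Call $i$ the \emph{slope} of this line. The lines of each slope partition the vertex set, and the second coordinate defines the classes in \ref{Hc}.

\textbf{\ref{Ha}:} If $(y,v)$ and $(y',v')$ share lines of slopes $i\ne j$, then $(i-j)(v-v')\equiv0\pmod P$. The entries of this vector have absolute value less than $P$. So $v=v'$, and then $y=y'$.

\textbf{\ref{Hb}:} By \ref{Ha} it suffices to consider three vertices $(y_1,v_1),(y_2,v_2),(y_3,v_3)$. Suppose that the pairs $12$, $23$, $31$ lie on three different lines. Their slopes $i,j,l$ are then distinct. Adding the three collinearity relations gives
\[
(l-i)v_1+(i-j)v_2+(j-l)v_3\equiv0\pmod P.
\]
The coefficients are nonzero and sum to zero. The entries on the left are less than $2mD$ in absolute value, so equality holds over $\mathbb Z$. Thus one of the distinct points $v_1,v_2,v_3$ lies between the other two, which is impossible on a sphere.

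This hypergraph has $P^dh\le n$ vertices by the choice of $d$ and $\xi'$. Let $\mathcal H$ consist of $\lceil n/(P^dh)\rceil$ disjoint copies of it.
\end{proof}

\subsection{Deriving the lower bound for $r=1$}

\begin{theorem}\label{thm:one}
For all $s\ge2$ and $1/2<\delta<1$ we have $\RT_s(n,K_{s+1},n^\delta)=\Theta(n^{1+\delta})$.
\end{theorem}

\begin{proof}
Neighborhoods in a $K_{s+1}$-free graph are $K_s$-free, which gives the upper bound.

For the lower bound, apply Lemma~\ref{lem:H} with $h=\lceil8s(\log s)n^\eta\rceil$ and $D=\lceil\log^2n\rceil$. Independently on each line, color the vertices uniformly at random with $s$ colors, and join vertices of different colors. The resulting graph $G_0$ is $K_{s+1}$-free by \ref{Ha} and \ref{Hb}. A fixed set $S$ of $a=\lceil n^\delta/2\rceil$ vertices spans no $K_s$ with probability at most
\[
\prod_Lse^{-|S\cap L|/s}=\exp\Big(\frac{ND\log s}{h}-\frac{Da}s\Big)\le e^{-Da/(2s)}.
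\]
There are at most $(2n)^a$ such sets, so we may fix $G_0$ with $\alpha_s(G_0)<n^\delta/2$.

Take two copies of $G_0$, and join each class from \ref{Hc} completely to its twin in the other copy. Adjacent vertices of $G_0$ lie in different classes, so no new edge lies in a triangle. The graph is therefore $K_{s+1}$-free. It has at least $N^2/h=\Omega(n^{1+\delta})$ edges, and Observation~\ref{obs} applies.
\end{proof}

\section{Graphs built from templates}\label{sec:temp}

For $r\ge2$ we label the vertices by points of a product space, and we need the labels on every clique to form a prescribed configuration.

Let $\Sigma$ be a set of size $Q$, and let $\cI$ be a family of subsets of $[k]$. A \emph{cell} is a set of the form $\{x\in\Sigma^k:x_I=y\}$ with $I\in\cI$ and $y\in\Sigma^I$. A \emph{template} is an $s$-tuple $(\cC_1,\dots,\cC_s)$ of families of cells, and its \emph{size} is $\sum_i|\cC_i|$. The template \emph{meets} $S\subseteq\Sigma^k$ if every $\cC_i$ has a cell that intersects $S$.

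\begin{lemma}\label{lem:G}
For every $0<\eta_1<1/2$ there is $0<\eps<1$ such that the following holds for all $0<\eta\le\eta_1$ and $s\ge2$. Suppose that $|\cI|Q^{|I|}\le n^\eps$ for all $I\in\cI$. Let $\mathbb T$ be a random template, always of size at most $W$, such that
\begin{equation}\label{eq:meet}
\Pr(\mathbb T\text{ meets }S)\ge n^{-\eps}\qquad\text{whenever }\mu(S)\ge n^{-\eta}/64.
\end{equation}
Then, for some $N=N(n,\eta,\eps)\in[n,2n]$, a uniformly random labeling $\omega:[N]\to\Sigma^k$ has the following property with probability at least $1-n^{-3}$. There is a graph $G$ on $[N]$ which is a union of at most $n^2$ complete $s$-partite graphs, called \emph{pieces}, such that:
\begin{enumerate}[label=\textup{(G\alph*)}]
\item\label{Ga} $\alpha_s(G)<n^{1-\eta}/2$;
\item\label{Gb} every clique with at least two vertices is a clique of one piece, so $G$ is $K_{s+1}$-free;
\item\label{Gc} for each piece, with parts $V_1,\dots,V_s$, there is a possible value $(\cC_1,\dots,\cC_s)$ of $\mathbb T$ such that $\omega(v)$ lies in a cell of $\cC_i$ whenever $v\in V_i$;
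\item\label{Gd} each piece has at most $65W|\cI|n^\eta$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\xi\in(\eta_1,1/2)$, take $\xi'$ from Lemma~\ref{lem:H}, and choose $\eps$ with $\eta_1+4\eps\le\xi$ and $6\eps\le\xi'$. Let $\mathcal H$ be given by that lemma with $h=\lceil n^{\eta+3\eps}\rceil$ and $D=\lceil n^{5\eps}\rceil$. It has $ND/h\le n^2$ lines. Put
\[
R=|\cI|,\qquad\beta=n^{-\eta}/16,\qquad t=\beta h=\Theta(n^{3\eps}).
\]
There are at most $n^\eps$ cells, each of measure at least $n^{-\eps}$. By the Chernoff bound and a union bound, with probability at least $1-n^{-3}$ every line $L$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item at most $2h\mu(P)$ vertices of $L$ have labels in $P$, for each cell $P$;
\item fewer than $t/2$ vertices of $L$ have labels in $Z$, for each set $Z$ with $\mu(Z)<\beta/4$ whose complement is a union of cells.
\end{enumerate}
For (ii), there are at most $2^{n^\eps}$ sets $Z$, and each fails with probability at most $e^{-t/12}$. Fix such a labeling $\omega$.

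Independently for each line $L$, do the following. Draw a template $(\cC_1,\dots,\cC_s)$ from $\mathbb T$, and color $L$ uniformly at random with $s$ colors. For each $i$ and each $P\in\cC_i$, take $\lceil4R/\beta\rceil$ independent uniform samples from $L\cap\omega^{-1}(P)$, provided this set is nonempty. Put the samples that have color $i$ into $V_i$. The piece of $L$ is the complete $s$-partite graph with parts $V_1,\dots,V_s$. Properties \ref{Gc} and \ref{Gd} are immediate, and \ref{Gb} follows from \ref{Ha} and \ref{Hb}.

\medskip
\textbf{\ref{Ga}:} Call a line $L$ \emph{rich} for a vertex set $X$ if $|X\cap L|\ge t$. We first show that the piece of such a line contains a $K_s$ inside $X$ with probability at least
\[
q=\tfrac12(2s)^{-s}n^{-\eps}.
\]
Call a cell $P$ \emph{light} if fewer than $t\mu(P)/(2R)$ vertices of $X\cap L$ have labels in $P$. Let $Z$ be the complement of the union of the light cells. The measures of all cells sum to $R$, so the light cells account for at most $t/2$ vertices of $X\cap L$. Hence $\mu(Z)\ge\beta/4$ by (ii). By \eqref{eq:meet}, with probability at least $n^{-\eps}$ each $\cC_i$ contains a cell $P_i$ that is not light.

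By (i), $X$ has density at least $\beta/(4R)$ in $L\cap\omega^{-1}(P_i)$. So the samples for $P_i$ hit $X$ with probability at least $1/2$, independently for each $i$. Given that all of them do, the first hits $v_1,\dots,v_s$ are independent, and each is uniform on a set of size $\Omega(n^\eps)$. They are therefore distinct with probability at least $1/2$. In that case they have colors $1,\dots,s$ with probability $s^{-s}$. This proves the bound $q$.

Call a nonempty set $X$ \emph{spread} if at least $D|X|/(16t\log_2n)$ lines are rich for it. A spread set spans no $K_s$ with probability at most
\[
\exp\Big(-\frac{qD|X|}{16t\log_2n}\Big)\le n^{-3|X|}.
\]
Thus w.h.p.\ every spread set spans a $K_s$.

It remains to find a spread subset in any set $X$ with $|X|\ge n^{1-\eta}/2$. Note that $|X|\ge4\beta N$. Of the $D|X|$ incidences between $X$ and the lines, at most $2tND/h\le D|X|/2$ involve lines with $|X\cap L|<2t$. So for some $j\ge1$, at least $D|X|/(2^{j+2}t\log_2n)$ lines satisfy $2^jt\le|X\cap L|<2^{j+1}t$. Keep each vertex of $X$ independently with probability $2^{1-j}$. All these lines stay rich w.h.p., and with probability at least $1/2$ at most $2^{2-j}|X|$ vertices are kept. When both events occur, the kept set is spread.
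\end{proof}

\section{Lower bound on $\RT_s(n,K_{s+r},n^\delta)$ for $\delta$ close to $1$}\label{sec:near}

In this section $s\ge r\ge2$. We take $\eps$ from Lemma~\ref{lem:G} with $\eta_1=1/4$, so $\eps$ is an absolute constant. The labels on a piece will be close to sign changes of a single vector. Each part is constrained on only about a $1/r$ fraction of the coordinates. This lets the dimension grow with $r$, which produces the factor $1/r$ in the exponent.

\subsection{The template $\mathbb T_1$}

Assume $\eta\le1/4$. Let $Q=\lceil r/\eta\rceil$, and let $\Sigma$ be the set of midpoints of the $Q$ equal subintervals of $[-1,1]$. Let $M=M(r,s)$ be a large integer. Let $k=M^2b$ be the largest multiple of $M^2$ not exceeding $\eps r\log n/(4\log Q)$. Arrange the coordinates in an $M\times M$ array of \emph{blocks} of size $b$. A \emph{row} or a \emph{column} is the union of the corresponding $M$ blocks, and $x^{(j)}$ denotes the restriction of $x$ to row $j$.

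\begin{lemma}\label{lem:T1}
There are a family $\cI$ and a random template $\mathbb T_1$ satisfying the hypotheses of Lemma~\ref{lem:G} with the following property. Let $X$ consist of $r$ points taken from cells of $r$ different families of one possible value of $\mathbb T_1$. Then there are a set $\mathcal J$ of at least $M/25$ rows and points $x_j^+,x_j^-\in X$, for $j\in\mathcal J$, such that
\begin{equation}\label{eq:anti}
\sum_{j\in\mathcal J}\big\|(x_j^++x_j^-)^{(j)}\big\|^2\le50\eta\log n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cI$ consist of all unions of at most $2M/r$ rows. Then $|\cI|Q^{|I|}\le2^Mn^{\eps/2}\le n^\eps$ for $I\in\cI$.

Choose independent $\sigma_{ij}$, for $i\in[s]$ and $j\in[M]$, equal to $1$ and to $-1$ with probability $1/(2r)$ each, and to $0$ otherwise. Let $I_i$ be the union of the rows $j$ with $\sigma_{ij}\ne0$. For a given $r$-subset of $[s]$ and a given row $j$, both signs occur among the corresponding $\sigma_{ij}$ with probability at least
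\[
\frac{r(r-1)}{4r^2}\Big(1-\frac1r\Big)^{r-2}\ge\frac1{8e}>\frac1{25}.
\]
Call $\sigma$ \emph{valid} if all $I_i$ belong to $\cI$ and every $r$-subset of $[s]$ sees both signs in at least $M/25$ rows. Fix $M$ so large that $\sigma$ is valid with probability at least $1-2^{-s-1}$.

To define $\mathbb T_1$, draw $\sigma$ conditioned on being valid, and independently draw a uniform $w\in\Sigma^k$. Let $w_i\in\Sigma^{I_i}$ equal $\sigma_{ij}w^{(j)}$ on each row $j$ of $I_i$. Let $\cC_i$ consist of the cells $\{x:x_{I_i}=y\}$ with
\[
\|y-w_i\|\le\rho:=5\sqrt{\eta\log n/r}.
\]

For \eqref{eq:anti}, let $\mathcal J$ be the set of rows in which the $r$ families see both signs. Let $x_j^\pm\in X$ be a point whose family has sign $\pm1$ in row $j$. Then
\[
\|(x_j^++x_j^-)^{(j)}\|^2\le2\|(x_j^+-w)^{(j)}\|^2+2\|(x_j^-+w)^{(j)}\|^2.
\]
Summing over $j\in\mathcal J$ gives at most $2r\rho^2=50\eta\log n$.

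For \eqref{eq:meet}, let $\mu(S)\ge n^{-\eta}/64$. Before conditioning, the sets $I_i$ are independent. By Shearer's and Markov's inequalities, each satisfies
\begin{equation}\label{eq:proj}
\mu(S_{I_i})\ge\mu(S)^{2/r}\ge n^{-2\eta/r}/64
\end{equation}
with probability at least $1/2$. So after conditioning, \eqref{eq:proj} holds for all $i$ with probability at least $2^{-s-1}$. Fix such a $\sigma$.

Let $S_i'$ be the set of points of $\Sigma^{I_i}$ at distance more than $\rho$ from $S_{I_i}$. Replace each point of these two sets by the cube of side $2/Q$ centered at it. This preserves measures. Since $|I_i|\le2\log n$ and $Q\ge r/\eta$, it reduces the distance between the sets by at most $2\sqrt{|I_i|}/Q\le\rho/5$. Concentration of measure now gives
\[
\mu(S_i')\le64n^{2\eta/r}e^{-(4\rho/5)^2/4}=64n^{-2\eta/r}=o(1).
\]
Each $w_i$ is uniform on $\Sigma^{I_i}$. So w.h.p.\ $w_i\notin S_i'$ for all $i$, and then the template meets $S$. This proves \eqref{eq:meet}.
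\end{proof}

\subsection{Deriving the lower bound for $\delta$ close to $1$}

\begin{theorem}\label{thm:near}
There is an absolute constant $C$ such that for all $s\ge r\ge2$, all $1/2<\delta<1$ and all large $n$,
\[
\RT_s(n,K_{s+r},n^\delta)\ge n^{2-C\eta^2\log(r/\eta)/r}.
\]
\end{theorem}

\begin{proof}
Let $\eta_0\le1/4$ be a small absolute constant. Suppose first that $\eta>\eta_0$. Take two copies of the graph $G_0$ from the proof of Theorem~\ref{thm:one}. Join them by a $K_{r,r}$-free bipartite graph with $\Omega(n^{2-2/(r+1)})$ edges, which exists by the usual deletion argument. The result is $K_{s+r}$-free, and it suffices when $C\ge2/\eta_0^2$.

Now let $\eta\le\eta_0$, and put
\[
\tau=\frac{40000\,\eta\log Q}{\eps r}.
\]
Then $\tau k\ge8000\eta\log n$, and $\tau\le1/32$ if $\eta_0$ is small enough. Label two sets $A,B$ of $N$ vertices independently and uniformly by points of $\Sigma^k$. Join $x\in A$ to $z\in B$ if the inner product of their labels is at least $\tau b$ on each of the $M^2$ blocks.

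Let $\xi$ be the product of two independent uniform elements of $\Sigma$. Then $\E\xi=0$ and $1/16\le\E\xi^2\le1/9$. Reweighting its law by $1+32\tau\xi$ gives mean at least $2\tau$ and relative entropy at most $(32\tau)^2/9$. By Cram\'er's bound, a given pair is joined with probability
\[
p\ge e^{-(32\tau)^2k}\ge n^{-C'\eta^2\log(r/\eta)/r},
\]
where $C'$ is absolute. For small $\eta_0$ we have $p\ge1/n$.

Apply Lemma~\ref{lem:G} to $A$ with $\mathbb T_1$, and to $B$ with the analogous template in which columns take the place of rows. The probability that either application fails is at most $2n^{-3}\le p/2$. So there are labelings for which both succeed and at least $pN^2/2$ pairs are joined. Let $G_1$ be the resulting graph on $A\cup B$.

Suppose that $G_1$ contains a $K_{s+r}$. Then an $r$-clique in $A$ is completely joined to an $r$-clique in $B$. By \ref{Gb} and \ref{Gc}, Lemma~\ref{lem:T1} applies to the labels of both cliques. For the first, define $u\in\mathbb R^k$ to be $(x_j^++x_j^-)^{(j)}$ on each row $j\in\mathcal J$, and zero elsewhere. Define $u'$ from the second clique in the same way, using columns.

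At least $M^2/625$ blocks lie in both a selected row and a selected column. On each of them $\langle u,u'\rangle$ is a sum of four inner products, each at least $\tau b$. On all other blocks it is zero. Hence
\[
51\eta\log n\le\frac{4\tau k}{625}\le\langle u,u'\rangle\le\|u\|\,\|u'\|\le50\eta\log n,
\]
a contradiction. Observation~\ref{obs} completes the proof, for any $C>\max\{C',2/\eta_0^2\}$.
\end{proof}

\section{Lower bound on $\RT_s(n,K_{s+r},n^\delta)$ for all values of $\delta$}\label{sec:all}

Theorem~\ref{thm:near} improves on \eqref{eq:BD} only for small $\eta$. For larger $\eta$ we use a template that constrains very few coordinates and has very few cells. We take the edges between the halves to behave independently on almost all coordinates, and to be strongly negatively correlated on the constrained ones. The gain from this correlation will outweigh all the losses.

\subsection{Boxes in dense sets}

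Let $F$ be a graph on $\Sigma$, and let $Q=|\Sigma|$. A \emph{box} on $I\subseteq[k]$ is a product $\prod_{i\in I}P_i$ in which each $P_i$ is a single vertex or an edge of $F$. Its \emph{dimension} is the number of edges among the $P_i$. The first step of the next proof is the conditioning argument known as pinning or correlation rounding~\cite{Mo,RT}.

\begin{lemma}\label{lem:box}
For every $a\ge1$ there are $\alpha_0,c_1>0$ and an integer $J$ with the following property. Suppose that $\alpha_2(F)\le\alpha_0Q$, that $u$ is a positive integer with $2Ju\le k$, and that $S\subseteq\Sigma^k$ has $\mu(S)\ge e^{-ak}$. Then there is a box of dimension at most $u$, on a set $I$ with $|I|\le Ju$, that contains at least $e^{c_1u}$ points of $S_I$.
\end{lemma}

\begin{proof}
Put $K=e^{48a+4}$ and $\alpha_0=1/(4K)$. Let $h_0$ be the entropy of a coin with bias $1/(4K+1)$. Put $c_1=h_0/16$ and $J=\lceil6a/c_1\rceil$.

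Let $X$ be uniform on $S$, and let $\pi$ be a uniformly random ordering of $[k]$. For $0\le i<k$ put
\[
d_i=\log Q-\E_\pi H\big(X_{\pi(i+1)}\mid X_{\pi(1)},\dots,X_{\pi(i)}\big).
\]
This sequence is nonnegative and nondecreasing, and by the chain rule its sum is at most $ak$. So $d_i\le2a$ for $i\le k/2$, and some $0\le j<J$ satisfies $d_{(j+1)u}-d_{ju}\le2a/J$. Let $T'$ be the set of the first $ju$ coordinates under $\pi$, and let $T$ be the set of the next $u$. Then
\begin{align*}
\E_\pi\sum_{i\in T}\big(\log Q-H(X_i\mid X_{T'})\big)&=ud_{ju}\le2au,\\
\E_\pi\Big(\sum_{i\in T}H(X_i\mid X_{T'})-H(X_T\mid X_{T'})\Big)&=\sum_{l=0}^{u-1}(d_{ju+l}-d_{ju})\le\frac{2au}J.
\end{align*}
Both left sides are averages of nonnegative quantities over $\pi$ and the value of $X_{T'}$. By Markov's inequality we can fix $\pi$ and a value $y$ such that the variable $Y$, distributed as $X_T$ given $X_{T'}=y$, satisfies
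\begin{equation}\label{eq:pin}
\sum_{i\in T}\big(\log Q-H(Y_i)\big)\le6au,\qquad\sum_{i\in T}H(Y_i)-H(Y)\le c_1u.
\end{equation}

At least $u/2$ indices $i\in T$ have $\log Q-H(Y_i)\le12a$. Consider one of them, and put $f(x)=Q\Pr(Y_i=x)$. Then $\E\log f(Y_i)\le12a$. The negative part of $\log f(Y_i)$ has mean at most $1/e$, so $\Pr(f(Y_i)>K)\le1/4$. Also $\Pr(f(Y_i)<1/4)\le1/4$. Thus $Y_i$ lies in $U=\{x:1/4\le f(x)\le K\}$ with probability at least $1/2$.

Take a maximal matching in $F[U]$. The unmatched vertices of $U$ are independent, so their total probability is at most $\alpha_0K=1/4$. Partition $\Sigma$ into the matching edges and singletons, and let $P_i$ be the part containing $Y_i$. With probability at least $1/4$, $P_i$ is an edge, and the probabilities of its two ends are within a factor $4K$ of each other. Hence $H(Y_i\mid P_i)\ge h_0/4=4c_1$. For the other $i\in T$, let $P_i=\{Y_i\}$.

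Write $P=(P_i)_{i\in T}$. Since $P_i$ is a function of $Y_i$, \eqref{eq:pin} gives
\[
H(Y\mid P)=H(Y)-H(P)\ge\sum_{i\in T}\big(H(Y_i)-H(P_i)\big)-c_1u\ge c_1u.
\]
So some value of $P$ is compatible with at least $e^{c_1u}$ values of $Y$. Together with the singletons $\{y_i\}$ for $i\in T'$, it forms the required box on $I=T'\cup T$.
\end{proof}

\subsection{The template $\mathbb T_2$}

Fix $r\ge2$ and $0<\eta<1/2$. Take $\eps$ from Lemma~\ref{lem:G} with $\eta_1=\eta$, and take $\alpha_0,c_1,J$ from Lemma~\ref{lem:box} with $a=6r$. Choose $\gamma>0$ so that Hamming balls of radius $\gamma u$ in $\{0,1\}^u$ have at most $e^{c_1u/2}$ points for all $u$. Put $\Lambda=\sqrt{2\log(1/\alpha_0)}$. Let $p_0$ be the probability that a standard Gaussian is at least $1$, and let $\kappa=\log(1/p_0)=1.84\ldots$.

All these constants depend only on $r$ and $\eta$. We choose an integer $d$ that is large in terms of them, and \emph{independent of $s$}. Put
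\[
k=\Big\lfloor\frac{(\eta-1/d)\log n}{2r\kappa}\Big\rfloor,\qquad u=\Big\lfloor\frac{\eps\log n}{10Jd}\Big\rfloor.
\]
Then $2Ju\le k\le\log n$ and $e^{-6rk}\le n^{-\eta}/64$.

Let $\Sigma=[2^d]\times\{\pm1\}^d$, so $Q=4^d$. Call the first entry of an element of $\Sigma$ its \emph{frame}. Define $F$ by joining $(f,x)$ to $(f,x')$, with the same frame, when $x$ and $x'$ agree in at most $\Lambda\sqrt d$ positions. If $U\subseteq\{\pm1\}^d$ has $\mu(U)>\alpha_0$, then by concentration of measure $U$ and $-U$ are at distance less than $\Lambda\sqrt d$. Hence $\alpha_2(F)\le\alpha_0Q$.

Let $\cI$ be the family of all subsets of $[k]$ of size at most $Ju$. Then
\begin{equation}\label{eq:I}
\log|\cI|\le Ju\log\frac{ek}{Ju}\le\frac{\eps\log(60d/\eps)}{10d}\log n.
\end{equation}
For large $d$ this gives $|\cI|Q^{2Ju}2^u\le n^{\eps/2}$.

\begin{lemma}\label{lem:T2}
For every fixed $s$ there is a random template $\mathbb T_2$, of size at most $2^u$, which satisfies the hypotheses of Lemma~\ref{lem:G} and has the following property. If $x,x'$ lie in cells of different families of one possible value of $\mathbb T_2$, then $x_jx_j'\in E(F)$ for at least $\gamma u$ coordinates $j$.
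\end{lemma}

\begin{proof}
There are at most $|\cI|Q^{2Ju}$ boxes of dimension at most $u$ on sets in $\cI$. By greedy coloring, partition each of them into at most $e^{c_1u/2}$ \emph{codes}, so that any two points of a code differ in more than $\gamma u$ coordinates. Wherever two points of a box differ, their entries form an edge of $F$.

Choose one of these at most $n^{\eps/2}$ codes uniformly at random, and color its points uniformly at random with $s$ colors. If its box is on $I$, let $\cC_i$ consist of the cells $\{x:x_I=y\}$ for the points $y$ of color $i$. The size bound and the stated property are clear.

If $\mu(S)\ge n^{-\eta}/64$, then by Lemma~\ref{lem:box} some code contains at least $e^{c_1u/2}\ge s$ points of the corresponding projection of $S$. So $\mathbb T_2$ meets $S$ with probability at least $n^{-\eps/2}s^{-s}\ge n^{-\eps}$.
\end{proof}

\subsection{Deriving the lower bound for all values of $\delta$}

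\begin{theorem}\label{thm:all}
For all $r\ge2$ and $1/2<\delta<1$ there are $c>0$ and $s_0$, depending only on $r$ and $\delta$, such that for every $s\ge s_0$,
\[
\RT_s(n,K_{s+r},n^\delta)=\Omega\big(n^{2-\eta/r+c}\big).
\]
\end{theorem}

\begin{proof}
Put $m=(r+3)d$, $s_0=2m$ and $c=1/(rd)$. We may assume $m\le2^{d/2}$. Label two sets $A,B$ of $N$ vertices independently and uniformly. Write the label of $v$ as $((f_j(v),x_j(v)))_{j\in[k]}$. For a vertex set $X$, let $\phi(X)$ be the number of distinct pairs $(j,f_j(v))$ with $j\in[k]$ and $v\in X$.

We claim that w.h.p.
\begin{equation}\label{eq:frames}
\phi(X)\ge|X|k',\quad\text{where }k'=k-\frac{9\log n}d,\qquad\text{for all $X$ with }|X|\le m.
\end{equation}
To see this, expose the frames of a fixed nonempty $X$ one at a time. Each repeats an earlier frame in the same coordinate with conditional probability at most $m2^{-d}\le2^{-d/2}$. So \eqref{eq:frames} fails for $X$ with probability at most
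\[
\big(2^k\cdot2^{-(9/2)\log n}\big)^{|X|}\le n^{-2|X|},
\]
and a union bound proves the claim.

Fix labels that satisfy \eqref{eq:frames} and for which Lemma~\ref{lem:G}, applied with $\mathbb T_2$, provides graphs on both $A$ and $B$. Fix these graphs as well. By \ref{Gd} and \eqref{eq:I}, every piece has at most $\ell$ vertices, where
\begin{equation}\label{eq:ell}
\log\ell=\Big(\eta+O\Big(\frac{\log d}d\Big)\Big)\log n.
\end{equation}
Here and in \eqref{eq:gain} below, the implied constants depend only on $r$ and $\eta$.

We now add the edges between $A$ and $B$. For each vertex $z$, coordinate $j$ and frame $f$, take an independent standard Gaussian vector $g_{z,j,f}\in\mathbb R^d$. Say that $z$ \emph{accepts} $v$ if
\[
\langle x_j(v),g_{z,j,f_j(v)}\rangle\ge\sqrt d\qquad\text{for all }j\in[k].
\]
Join a vertex of $A$ to a vertex of $B$ if each accepts the other. This has probability $p_0^{2k}\ge n^{-\eta/r+c}$.

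Different pairs $(j,f)$ use independent vectors. So a vertex $z$ accepts every member of a set $X$ with probability at most $p_0^{\phi(X)}$. We can do better if $X$ contains an edge $vv'$ of one of the halves. By \ref{Gc} and Lemma~\ref{lem:T2}, there are then at least $\gamma u$ coordinates $j$ with
\[
f_j(v)=f_j(v')\qquad\text{and}\qquad\|x_j(v)+x_j(v')\|^2\le4\Lambda\sqrt d.
\]
In each of them, accepting both vertices requires $\langle x_j(v)+x_j(v'),g_{z,j,f_j(v)}\rangle\ge2\sqrt d$. This has probability at most $\zeta=e^{-\sqrt d/(2\Lambda)}$, and $\zeta<p_0$ for large $d$. Hence $z$ accepts all of such a set $X$ with probability at most $p_0^{\phi(X)}(\zeta/p_0)^{\gamma u}$.

Let $X$ be an $r$-clique in one half, and let $Y$ be a set of $m$ vertices of one piece in the other half. Call $(X,Y)$ \emph{dangerous} if $X$ is completely joined to $Y$. Since $r\ge2$, the set $X$ contains an edge. Different vertices use independent vectors, so by \eqref{eq:frames} the pair is dangerous with probability at most
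\[
\big(p_0^{rk'}(\zeta/p_0)^{\gamma u}\big)^m\big(p_0^{mk'}\big)^r=\theta^m,\qquad\text{where }\theta=p_0^{2rk'}(\zeta/p_0)^{\gamma u}.
\]
By \eqref{eq:ell} and the definitions of $k'$ and $u$,
\begin{equation}\label{eq:gain}
\frac{\log(\ell\theta)}{\log n}=\eta-\frac{2r\kappa k'}{\log n}-\frac{\gamma u}{\log n}\Big(\frac{\sqrt d}{2\Lambda}-\kappa\Big)+O\Big(\frac{\log d}d\Big)
=-\frac{\gamma\eps}{20J\Lambda\sqrt d}+O\Big(\frac{\log d}d\Big).
\end{equation}
For large $d$ the right side is at most $-1/d$. The expected number of dangerous pairs is therefore at most
\[
2(2n)^rn^2(\ell\theta)^m\le2^{r+1}n^{r+2}n^{-(r+3)}=o(1).
\]
Delete one edge between $X$ and $Y$ for each dangerous pair. For some outcome, the resulting graph $G_2$ has at least $n^{2-\eta/r+c}-1$ edges.

A copy of $K_{s+r}$ in $G_2$ would have at least $r$ vertices in each half, and at least $s/2\ge m$ vertices in one of them. By \ref{Gb} the latter lie in one piece, so the copy would contain a dangerous pair with none of its edges deleted. Thus $G_2$ is $K_{s+r}$-free, and Observation~\ref{obs} finishes the proof.
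\end{proof}

\section{Concluding remarks}

The main remaining problem is the factor $\log(r/\eta)$ in Theorem~\ref{thm:near}. In our construction it is the entropy of one coordinate, which has to be specified with precision polynomial in $\eta/r$. For $s=r=2$ it is the counterpart of the factor $\log\log n$ that separates the results of Sudakov~\cite{Su} and of Fox, Loh and Zhao~\cite{FLZ}. We do not know whether the construction or the upper bound should be improved.

The constant $c$ given by our proof of Theorem~\ref{thm:all} is very small, and it tends to $0$ as $\delta$ approaches $1/2$. Bennett and Dudek also showed that $\RT_s(n,K_{s+r},C\sqrt n)=\Omega(n^{2-1/(2r)-\eps})$ for $r\ge2$, large $s$ and a suitable $C=C(s)$. Our method does not reach this endpoint, where their exponent may still be the right one as $s\to\infty$.

\end{document}
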